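# Support Recovery of Sparse Signals: Exact Thresholds for Optimal and Gaussian Measurement Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many noisy linear measurements are needed to find the support of a $k$-sparse signal in $\mathbb R^m$ whose nonzero values are unknown. For fixed $k$, Jin, Kim, and Rao found the exact asymptotics over all power-constrained matrices and attained it with Gaussian matrices. We extend their theorem to sublinear sparsity. If the nonzero magnitudes range over a fixed positive interval, $k\to\infty$, and $k=o(m)$, then the sharp thresholds for the best matrices and for i.i.d. Gaussian matrices are, respectively,
$$\frac{k}{1-\exp\left(-\frac{\log k}{2\log(m/k)}\right)}\qquad\text{and}\qquad k+\frac{2k\log(m/k)}{\log k}.$$
Gaussian matrices are therefore strictly suboptimal when $k=m^\theta$, $0<\theta<1$. Both statements follow from general formulas that allow unequal magnitudes and a varying signal-to-noise ratio (SNR). The Gaussian formula is exact at every SNR and has a strong converse. The other formula is a lower bound for all matrices at every SNR. It is attained except possibly when both $m/k$ and the total SNR are at most polylogarithmic in $m$.

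## I. Introduction

Suppose that a vector $\mathbf X\in\mathbb R^m$ with $k$ nonzero entries is observed as $\mathbf Y=A\mathbf X+\mathbf Z$, where $A$ is an $n\times m$ matrix and $\mathbf Z$ is Gaussian noise. In variable selection, spectrum sensing, and user activity detection, the object of interest is the set of nonzero positions, and the values are nuisance parameters. We ask how small $n$ can be if this set must be found exactly.

Jin, Kim, and Rao [1] treated the nonzero entries as senders on a multiple access channel. For a fixed value vector $\mathbf w\in\mathbb R^k$, they proved that the threshold over all power-constrained matrices is $(\log m)/c(\mathbf w)$, where $c(\mathbf w)$ is the equal-rate capacity of that channel. For growing $k$, their necessary and sufficient conditions differ, and they asked whether the gap can be closed.

Most work on growing $k$ concerns Gaussian matrices. The order of the threshold is known over a wide range of SNR from Wainwright [2], Fletcher, Rangan, and Goyal [3], Wang, Wainwright, and Ramchandran [4], and Rahnama Rad [5]. Further bounds are given in [6], [7].

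Exact constants are known in more special settings. Scarlett and Cevher [8] obtained them, with a strong converse, under several scalings when the values have a known discrete distribution. Gamarnik and Zadik [9] and Reeves, Xu, and Zadik [10] located the transition for approximate recovery of binary signals; see Takeuchi [11] for a recent account. At low SNR, the expression $(\sqrt{\log m}+\sqrt{\log k})^2$ governs exact recovery in Gaussian regression and sequence models [3], [6], [12], [13], and Roy, Tewari, and Zhu [14] proved a constant-sharp result for best subset selection with weak signals.

Less is known when the matrix may be chosen. Lower bounds for general matrices appear in [1], [15], [16]. For approximate recovery at linear sparsity, i.i.d. matrices can be suboptimal, as discussed by Reeves and Gastpar [16]. The closest construction to ours is that of Fletcher, Rangan, and Goyal [17], who combine exponentially decaying powers with successive projection and detect one entry at a time. Their sufficient number of measurements exceeds even the Gaussian threshold found here.

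In this paper, we determine both thresholds for unknown real values and sublinear sparsity. To our knowledge, neither was known for $k=m^\theta$ in the bounded-magnitude setting of [1]. Our construction takes exponential power allocation and successive projection from [17], but decodes whole layers of entries jointly. The main new step is a matching converse for every matrix. It combines the I-MMSE identity [18] with a penalized form of maximal-volume column selection [19] to obtain a differential inequality for the information that the measurements carry about the support. We also show that the low-SNR expression above is a lower bound for every matrix. That argument and our strong converse use change of measure in the manner of [20], [8].

Section II states the model, and Section III explains the form of the answer. Section IV gives the theorems and compares them with earlier bounds. Section V treats two variants, and Section VI concludes. Theorems 1–4 are proved in Appendices A–D.

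Logarithms are natural, and $[k]=\{1,\dots,k\}$. Limits are taken as $m\to\infty$, with all parameters allowed to depend on $m$ unless declared fixed. We abbreviate "with probability tending to one" as w.h.p., and $O_P(1)$ denotes a quantity bounded in probability. The letters $C$ and $c_0$ denote positive constants that depend only on fixed parameters and may change between occurrences. Column $u$ of $A$ is $A_u$, and $A_{\mathcal T}$ is the submatrix with columns in $\mathcal T$. The projection onto the orthogonal complement of these columns is $P^\perp_{\mathcal T}$, and $R(\mathcal T)=\|P^\perp_{\mathcal T}\mathbf Y\|^2$.

## II. Problem Formulation

Draw $\mathbf S=(S_1,\dots,S_k)$ uniformly without replacement from $[m]$, and put $\mathcal S=\{S_1,\dots,S_k\}$. The signal has $X_{S_j}=v_j$ and is zero elsewhere, so
$$\mathbf Y=\sum_{j=1}^k v_jA_{S_j}+\mathbf Z,\qquad \mathbf Z\sim\mathcal N(0,I_n).$$

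A *design* is a deterministic or random matrix $A$, independent of the signal and the noise, such that
$$\mathsf E\|A\|_F^2\le nm.\tag{1}$$
The *Gaussian design* has i.i.d. $\mathcal N(0,1)$ entries. A general power $\sigma_a^2$ and noise variance $\sigma_z^2$ are handled by multiplying the values by $\sigma_a/\sigma_z$.

Fix $\kappa\ge1$ and $\eta>0$. A *profile* is a vector $\mathbf w$ with $0<w_1\le\dots\le w_k\le\kappa w_1$. The unknown values lie in
$$\mathcal V=\{\mathbf v:\ w_j\le|v_j|\le(1+\eta)w_j\ \text{ for all } j\}.$$
A small $\eta$ describes a neighborhood of one vector, up to signs. A constant profile gives the class $w_{\min}\le|v_j|\le w_{\max}$ of [1].

A support recovery map $d$ knows $A$, $k$, and $\mathcal V$. Its error probability is
$$\overline P_e=\sup_{\mathbf v\in\mathcal V}\mathsf P\{d(A,\mathbf Y)\ne\mathcal S\},$$
where the probability is over $A$, $\mathbf S$, and $\mathbf Z$. We write
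$$L=\log\frac mk,\qquad s_\ell=\sum_{j\le\ell}w_j^2,\qquad \Lambda=\log(1+s_k).$$

## III. An Information Theoretic Perspective on Matrix Design

This section is motivation only, and no proof depends on it.

### A. The Multiple Access Bound

If all senders except the $\ell$ weakest are revealed, at least $\ell L$ nats remain to be decoded. The channel supplies at most $\frac n2\log(1+s_\ell)$ nats. For fixed $k$, these constraints determine the threshold [1].

### B. Two Effects of Growing Sparsity

First, each unknown gain uses up one dimension, as in noncoherent communication [21]. With equal column powers and high SNR, only $n-k$ dimensions carry information about the support. This suggests the condition $kL\le\frac12(n-k)\Lambda$.

Second, at low SNR, noise lowers the statistic of one of the $\ell$ weakest entries by about $\sqrt{2\log\ell}$. It also raises that of some inactive column to about $\sqrt{2\log m}$. The signal must overcome both deviations.

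### C. Unequal Column Powers

The first cost can be postponed by giving the columns different powers and decoding the strongest first. After $j$ entries have been found, $n-j$ dimensions remain. A step $dx$ in log-power then identifies $dj$ further entries, where
$$L\,dj=\tfrac12(n-j)\,dx.$$
Over a range of length $\Lambda$, this identifies $n(1-e^{-\Lambda/(2L)})$ entries. Appendix B proves a corresponding differential inequality for every design.

## IV. Main Results and Their Implications

With $c(\mathbf w)=\min_{\ell\in[k]}\frac1{2\ell}\log(1+s_\ell)$ as in [1], define
$$n_1=\frac{\log(m/k)}{c(\mathbf w)},\qquad n_2=\max_{\ell\in[k]}\frac{2(\sqrt{\log m}+\sqrt{\log\ell})^2}{w_\ell^2}.$$
We assume throughout that
$$k/m\to0\qquad\text{and}\qquad k+n_1\to\infty.$$
The second condition excludes only the case of a bounded threshold. It holds whenever $k\to\infty$ or the magnitudes are bounded.

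### A. Arbitrary Measurement Matrices

Let
$$n^\star=\max\left\{\frac{k}{1-e^{-k/n_1}},\ n_2\right\}.$$

**Theorem 1.** *Suppose that*
$$\frac{L+\Lambda}{\log\log m}\to\infty.\tag{2}$$
*If $\liminf n/n^\star>1$, then there are designs and support recovery maps with $\overline P_e\to0$.*

**Theorem 2.** *If some sequence of designs and support recovery maps has $\overline P_e\to0$, then $\liminf n/n^\star\ge1$.*

Theorem 2 does not require (2). Since $L+\Lambda\ge\log(mw_1^2)$, condition (2) holds for every $k=o(m)$ if $w_1$ is bounded below. It also holds at every SNR if $k\le m^\theta$ for a fixed $\theta<1$.

The designs in Theorem 1 have independent centered Gaussian entries of variance at most one. Hence $\|A\|_F^2\le nm$ with probability at least $1/2-o(1)$. By averaging, for any given value vector or prior on $\mathcal V$, there are deterministic matrices that satisfy (1) and have vanishing error.

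For fixed $k$ and $\mathbf w$, we have $n^\star\sim(\log m)/c(\mathbf w)$, and the converse needs only $\mathbf v=\mathbf w$. This case is Theorems 1 and 2 of [1].

### B. Gaussian Measurement Matrices

Let
$$n^{\rm G}=k+\max\{n_1,n_2\}.$$
The least squares map returns a $k$-set minimizing $R(\cdot)$. It does not use the profile or the noise level.

**Theorem 3.** *For the Gaussian design, suppose that*
$$\liminf\frac{n-k}{\max\{n_1,n_2\}}>1.$$
*Then the error probability of the least squares map tends to zero, uniformly over all $\mathbf v$ with $|v_j|\ge w_j$ for every $j$.*

**Theorem 4.** *For the Gaussian design, if $\limsup n/n^{\rm G}<1$, then every sequence of support recovery maps has $\overline P_e\to1$.*

The next statement answers the question in [1] for all sublinear sparsity.

**Corollary 1.** *Fix $0<w_{\min}<w_{\max}$, and let the magnitudes range over $[w_{\min},w_{\max}]$. If $k\to\infty$ and $k=o(m)$, the sharp thresholds over all designs and for the Gaussian design are*
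$$n^\star\sim\frac{k}{1-\exp\left(-\frac{\log k}{2\log(m/k)}\right)},\qquad n^{\rm G}\sim k+\frac{2k\log(m/k)}{\log k}.$$

*Proof.* Take $w_j=w_{\min}$ and $1+\eta=w_{\max}/w_{\min}$. Then (2) holds, $n_1\sim2kL/\log k$, and $n_2=O(L+\log k)=o(n_1+k)$. ∎

For $k\sim m^\theta$, the following table compares conditions on $n/k$.

| Result | Matrices | Necessary | Sufficient |
|---|---|---|---|
| Jin, Kim, Rao [1] | optimized | $2(1-\theta)/\theta$ | order $\log k$ |
| Wang et al. [4], Rahnama Rad [5] | Gaussian | order $1$ | order $1$, constants unmatched |
| Fletcher et al. [17] (Bernoulli support) | shaped powers | – | $1+2(1+\sqrt\theta)^2/\theta$ |
| Theorems 3 and 4 | Gaussian | $1+2(1-\theta)/\theta$ | the same |
| Theorems 1 and 2 | optimized | $1/(1-e^{-\theta/(2-2\theta)})$ | the same |

For example, when $k\sim\sqrt m$, the converse in [1] requires $k$ measurements. The optimum is $k/(1-e^{-1/2})\approx2.54k$, while the Gaussian design needs $3k$.

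### C. Further Observations

The restriction $k=o(m)$ cannot simply be removed from Theorem 2. Take $k=\lfloor m/2\rfloor$, $w_j=1$, and $\eta=1/100$. Let measurement $i$ be
$$\sqrt{m/91}\,(X_{3i-2}+3X_{3i-1}+9X_{3i})+Z_i,$$
with entries beyond $m$ read as zero. This design satisfies (1). Rescaling and rounding w.h.p. recovers, for every $i$, the integer whose balanced ternary digits are the signs of the three entries. Thus $\lceil m/3\rceil<k$ measurements suffice.

When (2) fails, Theorems 2 and 3 still place the optimum between $n^\star$ and $n^{\rm G}\le2n^\star$.

## V. Extensions

### A. Values Bounded Only from Below

Theorem 3 imposes no upper bound on the magnitudes, and Theorem 4 remains valid when the class is enlarged. Together they give the following.

**Corollary 2.** *Let $k\to\infty$ and $k=o(m)$, and let $a=a_m>0$ be arbitrary. For the Gaussian design and the class $\min_j|v_j|\ge a$, the sharp threshold is*
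$$k+\max\left\{\frac{2k\log(m/k)}{\log(1+ka^2)},\ \frac{2(\sqrt{\log m}+\sqrt{\log k})^2}{a^2}\right\}.$$

For known sublinear sparsity, this includes the range $a=\Omega(1)$, whose exact transition is listed as open in [6, Sec. 1.2].

### B. Random Values and Deterministic Matrices

**Theorem 5.** *Let the values be i.i.d. with a fixed, symmetric, bounded density supported on $\{w_{\min}\le|x|\le w_{\max}\}$, where $0<w_{\min}<w_{\max}$. Let $k\to\infty$ and $k=o(m)$. Over deterministic matrices with $\|A\|_F^2\le nm$, the sharp threshold for vanishing average error is the quantity $n^\star$ of Corollary 1.*

*Proof.* Sufficiency follows from Theorem 1 by averaging. For necessity, pass to a subsequence on which $(\log k)/L$ converges in $[0,\infty]$. If the limit is positive, apply Lemma 3 of Appendix B. If it is zero, then $n^\star\sim2kL/\log k$, and the claim follows from Fano's inequality and $I(\mathbf S;\mathbf Y)\le\frac n2\log(1+kw_{\max}^2)$. ∎

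## VI. Concluding Remarks

We extended the multiple access characterization of support recovery to sublinear sparsity. Unknown gains change the threshold once $k$ is comparable to $n$, and unequal column powers then save a constant fraction of the measurements. Three questions are not settled here.

1. What is the best design when (2) fails, or when $k$ is proportional to $m$?
2. What replaces $n^\star$ for profiles with unbounded ratio $w_k/w_1$?
3. Our maps use exhaustive search. Can $n^\star$ be attained in polynomial time?

## Appendix A: Proof of Theorem 1

We begin with facts used in all the appendices. The Chernoff bound gives
$$\mathsf P\{\chi^2_N\le Nx\}\le(xe^{1-x})^{N/2},\qquad0<x\le1.\tag{3}$$
For an $N\times t$ standard Gaussian matrix with $N\ge t$, each of the events
$$\sigma_{\min}<\sqrt N-\sqrt t-x,\qquad\sigma_{\max}>\sqrt N+\sqrt t+x\tag{4}$$
has probability at most $e^{-x^2/2}$ for $x\ge0$ [22]. The same bound holds for the event $\sqrt{\chi_t^2}>\sqrt t+x$.

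By passing to subsequences, we may assume in every proof that $k/n_1\to\beta\in[0,\infty]$.

**Lemma 1.** *We have $\max\{k,n_1\}\le k/(1-e^{-k/n_1})\le k+n_1$. If $\beta>0$, then*
$$k\to\infty,\qquad\Lambda=\log(kw_1^2)+O(1)\to\infty,\qquad n_1\sim2kL/\Lambda.$$
*In particular, $\Lambda/(2L)\to\beta$.*

*Proof.* The first claim follows from $x/(1+x)\le1-e^{-x}\le\min\{1,x\}$. Since $s_\ell\ge\ell w_1^2$ and $\ell^{-1}\log(1+\ell w_1^2)$ decreases in $\ell$,
$$\frac{2kL}{\Lambda}\le n_1\le\frac{2kL}{\log(1+kw_1^2)}.\tag{5}$$
If $\beta>0$, then $n_1=O(k)$. Thus $k\to\infty$, and (5) gives $\Lambda\ge c_0L\to\infty$. The rest follows from (5) and $kw_1^2\le s_k\le\kappa^2kw_1^2$. ∎

**Case 1: $\beta=0$.** Here $k=o(n_1)$, so Theorem 3, which is proved independently, gives the result.

**Case 2: $\beta>0$.** Now $L=O(\Lambda)$, so (2) gives $\log\log m=o(\Lambda)$. By filling surplus rows with zeros, we may assume that $n/k\to\nu<\infty$ with $\nu(1-e^{-\beta})>1$.

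*The design.* Fix $b\in(0,\beta)$ and an integer $q$ such that $\alpha=1-(1+b/q)^{-q}$ satisfies $\nu\alpha>1$. For $i\in[q]$, set
$$\alpha_i=\frac bq\Big(1+\frac bq\Big)^{-i},\qquad K_i=\lfloor\alpha_in\rfloor,\qquad N_i=n-\sum_{h\le i}K_h.$$
Since $\sum_{h\le i}\alpha_h=1-(1+b/q)^{-i}$,
$$N_i\ge qK_i/b,\qquad K_i=\Theta(k).\tag{6}$$

Partition $[m]$ into layers $\mathcal M_1,\dots,\mathcal M_q$ of sizes $\alpha_im/\alpha+O(1)$. Give the columns in layer $i$ independent $\mathcal N(0,p_i)$ entries, where
$$p_i=e^{-(i-1)\Lambda/q},\qquad i\in[q+1].$$
The count $|\mathcal S\cap\mathcal M_i|$ has mean $(1+o(1))K_i/(\nu\alpha)$ and variance at most $k$. Hence it is at most $K_i$ for all $i$, w.h.p. We condition on such an $\mathbf S$.

*The map.* Put $\sigma_i^2=(1+(1+\eta)^2)e^\Lambda p_{i+1}$. Decode the layers in order. If $\mathcal F$ is the union of the earlier outputs, stage $i$ returns a set $\mathcal U\subseteq\mathcal M_i$ with $|\mathcal U|\le K_i$ that minimizes
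$$R(\mathcal F\cup\mathcal U)+17\sigma_i^2|\mathcal U|\log m.\tag{7}$$

*Error analysis.* Since $q$ is fixed, it suffices to show that each stage succeeds w.h.p. when supplied with the correct $\mathcal F$. Let $\mathcal C=\mathcal F\cup(\mathcal S\cap\mathcal M_i)$. Absorbing the later layers into the noise gives
$$\mathbf Y=A_{\mathcal C}\mathbf X_{\mathcal C}+\sigma\mathbf Z',$$
where $\sigma\le\sigma_i$, and $\mathbf Z'$ is standard Gaussian and independent of layers $1,\dots,i$.

For a competitor $\mathcal D=\mathcal F\cup\mathcal U\ne\mathcal C$, let
$$t=|\mathcal C\setminus\mathcal D|,\qquad u=|\mathcal D\setminus\mathcal C|,\qquad\mathbf g=A_{\mathcal C\setminus\mathcal D}\mathbf X_{\mathcal C\setminus\mathcal D}.$$
The projections $\Pi_1=P^\perp_{\mathcal D}-P^\perp_{\mathcal C\cup\mathcal D}$ and $\Pi_2=P^\perp_{\mathcal C}-P^\perp_{\mathcal C\cup\mathcal D}$ have ranks at most $t$ and $u$, and
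$$
\begin{aligned}
R(\mathcal D)-R(\mathcal C)&=\|P^\perp_{\mathcal D}\mathbf g+\sigma\Pi_1\mathbf Z'\|^2-\sigma^2\|\Pi_2\mathbf Z'\|^2\\
&\ge\tfrac12\|P^\perp_{\mathcal D}\mathbf g\|^2-\sigma_i^2\big(\|\Pi_1\mathbf Z'\|^2+\|\Pi_2\mathbf Z'\|^2\big).
\end{aligned}
$$
At most $m^r$ competitors have $t+u=r$, and $\mathsf P\{\chi_r^2>8r\log m\}\le2^{r/2}m^{-2r}$. Thus, w.h.p., both squared noise norms are at most $8(t+u)\log m$ for all competitors. On this event, the value of (7) at a competitor exceeds its value at the truth by at least
$$\tfrac12\|P^\perp_{\mathcal D}\mathbf g\|^2+\sigma_i^2(u-33t)\log m.$$
This is positive if $t=0$. If $t\ge1$, it is positive unless
$$\|P^\perp_{\mathcal D}\mathbf g\|^2\le66t\sigma_i^2\log m.\tag{8}$$

The vector $\mathbf g$ is independent of $A_{\mathcal D}$, so the left side of (8) stochastically dominates $tp_iw_1^2\chi^2_{N_i}$. By Lemma 1 and (6),
$$\frac{66\sigma_i^2\log m}{p_iw_1^2N_i}=O(e^{-\Lambda/q}\log m)\le e^{-(1-o(1))\Lambda/q}.$$
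By (3) and (6), event (8) therefore has probability at most $\exp\{-(1-o(1))K_i\Lambda/(2b)\}$. There are at most $(em/K_i)^{K_i}=\exp\{(1+o(1))K_iL\}$ competitors. Since $\Lambda/(2bL)\to\beta/b>1$, the union bound tends to zero. ∎

## Appendix B: Proof of Theorem 2

We prove three lower bounds. Each uses the fact that $\overline P_e$ is at least the average error under any prior on $\mathcal V$. Write $B=[A_{S_1},\dots,A_{S_k}]$, and note that (1) gives $\mathsf E\|A_{S_j}\|^2\le n$.

The first bound is the argument of [1].

**Lemma 2.** *For every design and map, $1-\overline P_e\le n/n_1+(\log2)/L$.*

*Proof.* Take $\mathbf v=\mathbf w$, let $\ell$ attain the minimum in $c(\mathbf w)$, and reveal $S_{\ell+1},\dots,S_k$. The rest of the support is uniform over
$$\binom{m-k+\ell}{\ell}\ge\Big(\frac{m-k+\ell}{\ell}\Big)^\ell\ge e^{\ell L}\tag{9}$$
sets. Samples drawn without replacement are nonpositively correlated. Hence, given $A$, the variance of $\sum_{j\le\ell}w_jA_{iS_j}$ is at most $s_\ell m^{-1}\sum_uA_{iu}^2$. The Gaussian entropy bound and Jensen's inequality give
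$$I(S_1,\dots,S_\ell;\mathbf Y\mid A,S_{\ell+1},\dots,S_k)\le\tfrac n2\log(1+s_\ell)=\ell Ln/n_1.$$
Fano's inequality completes the proof. ∎

The second bound accounts for the unknown gains.

**Lemma 3.** *Let the values be $w_1U_1,\dots,w_1U_k$, where the $U_j$ are independent and*
$$\mathsf EU_j=0,\qquad\mathsf EU_j^2\le K,\qquad h(U_j)\ge-K$$
*for a fixed $K\ge1$. Here $h$ is differential entropy. If $L\ge1$ and $kw_1^2\ge1$, then the average error $P_e$ of every design and map satisfies*
$$1-P_e\le\frac nk\big(1-e^{-\Lambda/(2L)}\big)+\frac{C(1+n/k)}{\sqrt L}.$$

The uniform prior on $\mathcal V$ meets the conditions on $\mathbf U$, with $K$ depending only on $\kappa$ and $\eta$.

*Proof.* For $r>0$, let $\mathbf Y_r=\sqrt r\,B\mathbf U+\mathbf Z$, so that $\mathbf Y=\mathbf Y_{w_1^2}$. Put $M_{\mathcal T}=I+rA_{\mathcal T}A_{\mathcal T}^\top$, and define
$$J(r)=I(\mathbf S,\mathbf U;\mathbf Y_r\mid A),\qquad G(r)=\tfrac12\mathsf E\log\det M_{\mathcal S},\qquad F=J-G,$$
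$$D(r)=2rG'(r)=\mathsf E\operatorname{tr}(I-M_{\mathcal S}^{-1}).$$

*Step 1: $F$ bounds the information about the support.* Given $(A,\mathbf S)$, the best linear estimator of $\mathbf U$ from $\mathbf Y_r$ has error covariance
$$(\operatorname{Cov}(\mathbf U)^{-1}+rB^\top B)^{-1}\preceq K(I+rB^\top B)^{-1}.$$
Thus $h(\mathbf U\mid\mathbf Y_r,A,\mathbf S)\le\frac k2\log(2\pi eK)-G(r)$. Since $h(\mathbf U)\ge-Kk$, the chain rule gives
$$I(\mathbf S;\mathbf Y_r\mid A)=J(r)-I(\mathbf U;\mathbf Y_r\mid A,\mathbf S)\le F(r)+Ck.\tag{10}$$

*Step 2: $D$ bounds $F$.* Let $\lambda=\sqrt L$. As a function of $(A,\mathbf S)$, choose $\mathcal T\subseteq\mathcal S$ to maximize $(1+\lambda)^{-|\mathcal T|}\det M_{\mathcal T}$. Compare $\mathcal T$ with the sets obtained by adding or deleting one index. The matrix determinant lemma yields
$$
\begin{aligned}
rA_u^\top M_{\mathcal T}^{-1}A_u&\le\lambda&&(u\in\mathcal S\setminus\mathcal T),\\
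\frac{\lambda}{1+\lambda}\le rA_u^\top M_{\mathcal T}^{-1}A_u&\le1&&(u\in\mathcal T).
\end{aligned}\tag{11}
$$
Summing the lower bound over $u\in\mathcal T$ gives
$$\frac{\lambda}{1+\lambda}|\mathcal T|\le\operatorname{tr}(I-M_{\mathcal T}^{-1})\le\operatorname{tr}(I-M_{\mathcal S}^{-1}).$$
The weights $(k/m)^{|\mathcal T|}(1+k/m)^{-m}$ form a distribution on the subsets of $[m]$. Bounding entropy by cross-entropy, we obtain
$$H(\mathcal T)\le L\,\mathsf E|\mathcal T|+k\le L'D(r)+k,\qquad L'=L+\sqrt L.$$

Next, $\mathbf U$ has independent centered entries and is independent of $(A,\mathbf S)$. So (11) gives $\mathsf E[\mathbf Y_r^\top M_{\mathcal T}^{-1}\mathbf Y_r]\le n+K\lambda k$. Comparison with the density of $\mathcal N(0,M_{\mathcal T})$ now shows that
$$h(\mathbf Y_r\mid A,\mathcal T)-h(\mathbf Z)\le\tfrac12\mathsf E\log\det M_{\mathcal T}+\tfrac12K\lambda k\le G(r)+\tfrac12K\lambda k.$$
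Also,
$$J(r)=h(\mathbf Y_r\mid A)-h(\mathbf Z)\le H(\mathcal T)+h(\mathbf Y_r\mid A,\mathcal T)-h(\mathbf Z).$$
Combining the last three displays,
$$F(r)\le L'D(r)+E_0,\qquad E_0=k(1+K\sqrt L/2).\tag{12}$$

*Step 3: integration over the SNR.* For a random vector $\mathbf W$ with finite second moment, independent of $\mathbf Z$, the I-MMSE identity [18] states that
$$I(\mathbf W;\sqrt r\,\mathbf W+\mathbf Z)=\frac12\int_0^r\mathsf E\big\|\mathbf W-\mathsf E[\mathbf W\mid\sqrt x\,\mathbf W+\mathbf Z]\big\|^2dx.$$
Apply it to $B\mathbf U$ conditionally on $A$, and average over $A$. Then $J$ is absolutely continuous. The estimator $\mathbf Y_r/\sqrt r$ gives $2rJ'(r)\le n$ almost everywhere. The estimator $0$ gives $F(1/k)\le J(1/k)\le Kn/2$.

Set $\Phi=nL'+E_0-F$. By (12),
$$-2r\Phi'(r)=2rF'(r)\le n-D(r)\le\Phi(r)/L'.$$
Hence $r^{1/(2L')}\Phi(r)$ is nondecreasing. Compare $r=1/k$ with $r=w_1^2$, and use $e^{-\Lambda/(2L)}\le(kw_1^2)^{-1/(2L')}\le1$. This gives
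$$F(w_1^2)\le nL'\big(1-e^{-\Lambda/(2L)}\big)+E_0+Kn/2.$$
Fano's inequality gives $(1-P_e)kL-\log2\le I(\mathbf S;\mathbf Y\mid A)$. Together with (10), this proves the lemma. ∎

The third bound concerns weak entries. We state it in a form that also serves Appendix D.

**Lemma 4.** *Let $\ell$ attain the maximum in $n_2$. Fix $\epsilon\in(0,1)$, $C_1\ge1$, and a sequence $\gamma_m\to0$. Let $\mathcal G$ be an event determined by $(A,\mathbf S)$. Suppose that on $\mathcal G$ there are a set $\mathcal J\subseteq[\ell]$ with $|\mathcal J|\ge\ell/C_1$ and representations*
$$A_{S_j}=\mathbf b_j+\sum_{i\ne j}\Delta_{ij}A_{S_i},\qquad j\in\mathcal J,$$
*all determined by $(A,\mathbf S)$, with the following properties:*

1. *$\|\mathbf b_j\|^2\le(1-\epsilon)n_2$ for $j\in\mathcal J$.*
2. *The matrix $[\mathbf b_j]_{j\in\mathcal J}$ has squared operator norm at most $C_1n_2\log m$.*
3. *$\sum_i\Delta_{ij}^2\le C_1$ and $\max_i|\Delta_{ij}|\le\gamma_m$ for $j\in\mathcal J$.*

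*Then every map has $\overline P_e\ge\mathsf P(\mathcal G)-o(1)$.*

*Proof.* Decreasing $\eta$ only shrinks $\mathcal V$. We may therefore assume that $(1+\eta)\sqrt{1-\epsilon}\le1-2\delta$ for a fixed $\delta>0$. Use the values $V_i=w_i(1+\eta\xi_i)$, where the $\xi_i$ are i.i.d. with density $\psi(x)\propto x^4(1-x)^4$ on $[0,1]$.

*Step 1: change of measure.* For $j\in\mathcal J$,
$$\mathbf Y=\sum_{i\ne j}(V_i+V_j\Delta_{ij})A_{S_i}+(\mathbf Z+V_j\mathbf b_j).$$
Given $(A,\mathbf S,V_j)$, sender $j$ thus acts as a translation of $((V_i)_{i\ne j},\mathbf Z)$. Let $\imath_j$ be the logarithm of the density of this vector at the original point divided by its density at the translated point. Then
$$\imath_j=\Xi_j+\tfrac12\mu_j^2+\mu_jg_j,$$
where
$$\Xi_j=\sum_{i\ne j}\log\frac{\psi(\xi_i)}{\psi(\xi_i+u_i)},\quad u_i=\frac{V_j\Delta_{ij}}{\eta w_i},\quad\mu_j=V_j\|\mathbf b_j\|,\quad g_j=\frac{\mathbf b_j^\top\mathbf Z}{\|\mathbf b_j\|}.$$
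We set $g_j=0$ if $\mathbf b_j=0$, and $\Xi_j=+\infty$ if a denominator in its definition vanishes.

Let $\mathbf Y^{(j)}=\sum_{i\ne j}V_iA_{S_i}+\mathbf Z$ and $\Gamma=(1-\delta)\log(m/\ell)$. On $\{\imath_j\le\Gamma\}$, the original density is at most $e^\Gamma$ times the translated one. Changing variables gives
$$\mathsf P\{d(A,\mathbf Y)=\mathcal S,\ \mathcal G,\ j\in\mathcal J,\ \imath_j\le\Gamma\}\le e^\Gamma\,\mathsf P\{d(A,\mathbf Y^{(j)})=\mathcal S\}\le\frac{e^\Gamma}{m-k+1}.$$
The last step holds because $S_j$ is uniform over $m-k+1$ indices given $A$, $\mathbf Y^{(j)}$, and the other positions.

The sum of these bounds over $j\le\ell$ is $O((\ell/m)^\delta)=o(1)$. It remains to show that on $\mathcal G$, w.h.p., some $j\in\mathcal J$ has $\imath_j\le\Gamma$. Fix $(A,\mathbf S)$ in $\mathcal G$. The estimates below are uniform in this choice.

*Step 2: the prior term.* Fix $j$, condition on $V_j$, and put $\zeta_i=\min\{\xi_i,1-\xi_i\}$. Then $\mathsf E\zeta_i^{-4}<\infty$. Property 3 and $w_k\le\kappa w_1$ give $\sum u_i^2=O(1)$ and $\sum u_i^4=o(1)$. By Markov's inequality and a union bound, w.h.p. $|u_i|\le\zeta_i/2$ for all $i$.

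Since $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$, on this event
$$\Xi_j\le-4\sum_{i\ne j}u_i\Big(\frac1{\xi_i}-\frac1{1-\xi_i}\Big)+8\sum_{i\ne j}\frac{u_i^2}{\zeta_i^2}.$$
The first sum has mean zero and bounded variance, and the second has bounded mean. Because $\log(m/\ell)\ge L\to\infty$, we have $\Xi_j\le\delta\log(m/\ell)$ w.h.p., uniformly in $j$. The same holds for an index chosen as a function of $\mathbf Z$, since $\mathbf Z$ is independent of the values.

*Step 3: choice of the index.* It now suffices to choose $j$ from $\mathbf Z$ so that, w.h.p.,
$$\tfrac12\mu_j^2+\mu_jg_j\le(1-2\delta)\log(m/\ell).\tag{13}$$
If some $j\in\mathcal J$ has $w_j\|\mathbf b_j\|\le1$, take the first such index. The left side of (13) is then $O_P(1)$.

Otherwise, take $j$ minimizing $g_j$. Put $a=\sqrt{2\log m}$ and $\tau=\sqrt{2\log\ell}$, so that $n_2w_\ell^2=(a+\tau)^2$. We claim that, w.h.p.,
$$\min_{j\in\mathcal J}g_j\le-\tau+\delta a.\tag{14}$$
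If $\tau\le\delta a/2$, any single $g_j$ satisfies this bound w.h.p. Suppose instead that $y=\tau-\delta a/2>0$. Every $j\in\mathcal J$ has $\|\mathbf b_j\|^2\ge w_\ell^{-2}\ge n_2/(8\log m)$. By property 2, the covariance of $(g_j)_{j\in\mathcal J}$ is at most $pI$, where $p=8C_1\log^2m$.

We use the Gaussian Hölder inequality [23, Thm. 1]: if standard normal variables $g_j$ are jointly Gaussian with covariance at most $pI$, then $\mathsf E\prod_jf_j(g_j)\le\prod_j(\mathsf Ef_j(g_j)^p)^{1/p}$ for all nonnegative measurable $f_j$. With $Q$ denoting the standard normal tail, it gives
$$\mathsf P\{g_j>-y\text{ for all }j\in\mathcal J\}\le\exp\{-\ell Q(y)/(C_1p)\}.$$
This tends to zero, because
$$\ell Q(y)\ge\frac{c_0e^{(\tau^2-y^2)/2}}{1+y}\ge\frac{c_0m^{\delta^2/4}}{1+a}.$$
Thus (14) holds.

Finally, property 1 gives $\mu_j\le(1-2\delta)(a+\tau)$. For the chosen index,
$$\tfrac12\mu_j^2+\mu_jg_j\le\tfrac12\mu_j(\mu_j-2\tau+2\delta a)\le\tfrac12\mu_j(a-\tau)\le(1-2\delta)\frac{a^2-\tau^2}{2},$$
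which is (13). ∎

We now prove Theorem 2. Suppose that $\overline P_e\to0$. Use Lemma 2 if $\beta=0$ and Lemma 3 if $\beta>0$. With Lemma 1, either case gives
$$n\ge(1-o(1))\frac{k}{1-e^{-k/n_1}}.$$

It remains to rule out $n\le(1-\epsilon)n_2$ along a subsequence, for fixed $\epsilon\in(0,1)$. With $\ell$ as in Lemma 4, define
$$\mathcal J=\{j\le\ell:\|A_{S_j}\|^2\le(1-\epsilon/2)n_2\}.$$
Markov's inequality gives $\mathsf E|\mathcal J|\ge\epsilon\ell/2$. Hence $\mathcal G=\{|\mathcal J|\ge\epsilon\ell/4\}$ has probability at least $\epsilon/4$.

Let $B_0=[A_{S_j}]_{j\in\mathcal J}$, and let $\Pi$ project onto the eigenspaces of $B_0^\top B_0$ with eigenvalues above $n_2\log m$. Since $\|A_{S_j}\|^2\ge\Pi_{jj}n_2\log m$,
$$\sum_i\Pi_{ij}^2=\Pi_{jj}\le1/\log m.$$
Write $B_0\mathbf e_j=B_0(I-\Pi)\mathbf e_j+B_0\Pi\mathbf e_j$, where $\mathbf e_j$ is a coordinate vector, and solve for $A_{S_j}$. This gives a representation with
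$$\mathbf b_j=\frac{B_0(I-\Pi)\mathbf e_j}{1-\Pi_{jj}},\qquad\Delta_{ij}=\frac{\Pi_{ij}}{1-\Pi_{jj}}\quad(i\in\mathcal J\setminus\{j\}),$$
and $\Delta_{ij}=0$ for $i\notin\mathcal J$.

We have $\|B_0(I-\Pi)\mathbf e_j\|\le\|A_{S_j}\|$, and $B_0(I-\Pi)$ has squared operator norm at most $n_2\log m$. For large $m$, all three properties in Lemma 4 therefore hold, with $\epsilon/4$ in place of $\epsilon$. Thus $\overline P_e\ge\epsilon/4-o(1)$, a contradiction. ∎

## Appendix C: Proof of Theorem 3

By symmetry, take $S_j=j$. Put $N=n-k$, and fix $\epsilon\in(0,1)$ such that $N\ge(1+\epsilon)\max\{n_1,n_2\}$ for large $m$. Then, for all $t,j\in[k]$,
$$tL\le\frac{N\log(1+s_t)}{2(1+\epsilon)},\tag{15}$$
$$\sqrt N\,|v_j|\ge\sqrt{1+\epsilon}\,\big(\sqrt{2\log m}+\sqrt{2\log j}\big).\tag{16}$$
Choose $\delta\in(0,1/36)$ so small that $\rho=1-3\sqrt\delta$ satisfies
$$(\rho-3\sqrt\delta)(\rho\sqrt{1+\epsilon}-\sqrt\delta)>1+\delta.\tag{17}$$

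A competitor has the form $\mathcal D=(\mathcal S\setminus\mathcal T)\cup\mathcal U$, where $\mathcal T\subseteq\mathcal S$, $\mathcal U\cap\mathcal S=\emptyset$, and $|\mathcal T|=|\mathcal U|=t\ge1$. We show that w.h.p. $R(\mathcal D)>R(\mathcal S)$ for all competitors. Every estimate is uniform in $\mathbf v$.

**Case 1: $\|\mathbf v_{\mathcal T}\|^2\ge\delta$.** Define
$$h=\log(1+\|\mathbf v_{\mathcal T}\|^2),\qquad h_t=\log(1+\max\{s_t,\delta\}),$$
so that $h\ge h_t\ge h_1$. The number of pairs $(\mathcal T,\mathcal U)$ of size $t$ is at most
$$\exp\{tL+2t\log(ek/t)\}.\tag{18}$$
With $x=t/k$, we have $\Lambda\le h_t+\log(\kappa^2/x)$. Also $N\ge2kL/\Lambda$ by (5). Therefore, uniformly in $t$,
$$\frac{t\log(ek/t)}{Nh_t}\le\frac{x\log(e/x)}{2L}\left(1+\frac{\log(\kappa^2/x)}{\log(1+\delta)}\right)=O(1/L).\tag{19}$$

Fix $\gamma>0$ with $1-3\gamma>1/(1+\epsilon)$. The residual $R(\mathcal S)$ has law $\chi_N^2$, and $Nh_1\ge2L$ by (15). Chebyshev's inequality gives
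$$\mathsf P\{R(\mathcal S)>Ne^{\gamma h_1}\}\le\frac{2}{\gamma^2Nh_1^2}\to0.$$

For a fixed pair, $A_{\mathcal T}\mathbf v_{\mathcal T}+\mathbf Z$ has law $\mathcal N(0,e^hI)$ and is independent of $A_{\mathcal D}$. Hence
$$R(\mathcal D)=e^hW_1,\qquad R(\mathcal S\setminus\mathcal T)=e^h(W_1+W_2),$$
where $W_1$ and $W_2$ are independent with laws $\chi_N^2$ and $\chi_t^2$. Since $h\ge\log(1+\delta)$, (3) gives
$$\mathsf P\{R(\mathcal S\setminus\mathcal T)<Ne^{(1-\gamma)h}\}\le e^{-\frac N2(\gamma h-1+e^{-\gamma h})}\le e^{-c_0Nh_t}.\tag{20}$$

Outside these two exceptional events, $R(\mathcal D)\le R(\mathcal S)$ implies $W_1\le y(W_1+W_2)$ with $y=e^{-(1-2\gamma)h}$. Put $z=e^{-\gamma h}$. The last inequality has probability at most
$$
\begin{aligned}
\mathsf E\exp\Big\{\frac z{2y}\big(yW_2-(1-y)W_1\big)\Big\}&=(1-z)^{-t/2}(1-z+z/y)^{-N/2}\\
&\le C^te^{-(1-3\gamma)Nh_t/2}.
\end{aligned}\tag{21}
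$$

Sum (20) over $\mathcal T$ alone, and sum (21) over pairs. By (15), (18), and (19), the total for large $m$ is at most
$$2\sum_{t=1}^ke^{-c_0Nh_t}\le2\sum_{t\ge1}e^{-2c_0tL}\to0.$$

**Case 2: $\|\mathbf v_{\mathcal T}\|^2<\delta$.** By (16), $t\le\delta N/(2\log m)$. If such sets exist, then $\delta N\ge2\log m$, and there are at most $2e^{\delta N}$ pairs $(\mathcal T,\mathcal U)$, since at most $m^{2t}$ have size $t$.

Write $\mathbf Y=A_{\mathcal S}\hat{\mathbf v}+\mathbf r$, where $\hat{\mathbf v}$ is the least squares estimate on the true support and $\mathbf r=P_{\mathcal S}^\perp\mathbf Z$. Put
$$P=P^\perp_{\mathcal S\setminus\mathcal T},\qquad\mathbf f=PA_{\mathcal T}\hat{\mathbf v}_{\mathcal T}.$$
The vectors $\mathbf r$ and $\mathbf f$ are orthogonal, and $(\mathbf r,\mathbf f)$ is independent of $A_{\mathcal U}$. Apply (4) and the accompanying chi-square bound with $x=2\sqrt{\delta N}$. Except with probability $6e^{-\delta N}\le6m^{-2}$, all pairs satisfy
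$$\sigma_{\min}(PA_{\mathcal T})\ge\rho\sqrt N,\qquad\sigma_{\min}(PA_{\mathcal U})\ge\rho\sqrt N,\qquad\|A_{\mathcal U}^\top\mathbf f\|\le3\sqrt{\delta N}\,\|\mathbf f\|.\tag{22}$$
Moreover, w.h.p. $\|\mathbf r\|\le(1+\delta)\sqrt N$, and $mQ(\sqrt{2\log m})\to0$. Hence, w.h.p.,
$$\max_{u\notin\mathcal S}|A_u^\top\mathbf r|\le(1+\delta)\sqrt{2N\log m}.\tag{23}$$

Each estimation error has the form $\hat v_j-v_j=g_j/\|P^\perp_{\mathcal S\setminus\{j\}}A_j\|$, where $g_j$ is standard normal. Except with probability $2m^{-\delta}\sum_{j\le k}j^{-1}=o(1)$,
$$|g_j|\le\sqrt{2\log j}+\sqrt{2\delta\log m}\qquad\text{for all }j.$$
Every singleton in $\mathcal T$ also falls under Case 2, so (22) applies to it. By (17), $\rho\sqrt{1+\epsilon}>1$. Thus (16) gives
$$\rho\sqrt N\,|\hat v_j|\ge(\rho\sqrt{1+\epsilon}-\sqrt\delta)\sqrt{2\log m},\qquad j\in\mathcal T.$$
Using (22) again,
$$\|\mathbf f\|\ge(\rho\sqrt{1+\epsilon}-\sqrt\delta)\sqrt{2t\log m}.\tag{24}$$

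Let $\Pi$ project onto the column space of $PA_{\mathcal U}$. Then
$$R(\mathcal D)-R(\mathcal S)=\|\mathbf f\|^2-\|\Pi(\mathbf r+\mathbf f)\|^2.$$
By (22) and (23),
$$\|\Pi(\mathbf r+\mathbf f)\|\le\frac{\|A_{\mathcal U}^\top(\mathbf r+\mathbf f)\|}{\rho\sqrt N}\le\frac{(1+\delta)\sqrt{2t\log m}+3\sqrt\delta\,\|\mathbf f\|}{\rho}.$$
By (17) and (24), this is less than $\|\mathbf f\|$. Hence $R(\mathcal D)>R(\mathcal S)$. ∎

## Appendix D: Proof of Theorem 4

Fix $\epsilon\in(0,1/2)$ with $n\le(1-2\epsilon)n^{\rm G}$ for large $m$. We may increase $n$ during the proof, because a map can ignore extra rows. As before, $B=[A_{S_1},\dots,A_{S_k}]$.

For a prior on $\mathcal V$, let $p(\mathbf y\mid A,\mathbf S)$ be the density of the measurements. Let $q$ be a density that depends only on $A$ and $S_{\ell+1},\dots,S_k$, and put $\imath=\log[p(\mathbf Y\mid A,\mathbf S)/q(\mathbf Y)]$. If $\mathbf Y$ were drawn from $q$, then by (9) any map would succeed with probability at most $e^{-\ell L}$. Therefore, as in [20], [8],
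$$\mathsf P\{d(A,\mathbf Y)=\mathcal S\}\le\mathsf P\{\imath>(1-\epsilon/4)\ell L\}+e^{-\epsilon\ell L/4}.\tag{25}$$
After passing to a subsequence, one of the following cases holds for all $m$.

**Case 1: $n\le(1-\epsilon)(k+n_1)$ and $\beta=0$.** For large $m$, we have $n\le(1-\epsilon/2)n_1$. Take $\mathbf v=\mathbf w$, and let $\ell$ attain the minimum in $c(\mathbf w)$. Let $q$ be the density of $\mathcal N(\sum_{j>\ell}w_jA_{S_j},(1+s_\ell)I)$. Then
$$\imath=\frac n2\log(1+s_\ell)+\frac{\|\sum_{j\le\ell}w_jA_{S_j}+\mathbf Z\|^2}{2(1+s_\ell)}-\frac{\|\mathbf Z\|^2}2.$$
Its mean is $\ell Ln/n_1\le(1-\epsilon/2)\ell L$. Its variance is $ns_\ell/(1+s_\ell)\le n\log(1+s_\ell)\le2\ell L$. By Chebyshev's inequality, the right side of (25) tends to zero.

**Case 2: $n\le(1-\epsilon)(k+n_1)$ and $\beta>0$.** Increase $n$ to $k+N$, where $N=\lfloor(1-\epsilon)n_1\rfloor=O(k)$. Use the uniform prior on $\prod_j[w_j,(1+\eta)w_j]$. Take $\ell=k$, and let $q$ be the density of $\mathcal N(0,e^\Lambda I)$. Bounding the prior density by $(\eta w_1)^{-k}$ and integrating over $\mathbb R^k$ gives
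$$p(\mathbf y\mid A,\mathbf S)\le(\eta w_1)^{-k}(2\pi)^{-N/2}\det(B^\top B)^{-1/2}.$$

By Gram–Schmidt, $\det(B^\top B)$ is a product of chi-square variables with $N+1,\dots,N+k$ degrees of freedom. Since $\sup_i\mathsf E|\log(\chi_i^2/i)|<\infty$ and $k!\ge(k/e)^k$,
$$\log\det(B^\top B)\ge k\log k-O_P(k).$$
Also $e^{-\Lambda}\mathsf E\|\mathbf Y\|^2\le(1+\eta)^2n=O(k)$. Lemma 1 now gives
$$\imath\le\frac n2\Lambda-\frac k2\log(kw_1^2)+O_P(k)=\frac N2\Lambda+O_P(k)\le(1-\epsilon+o(1))kL+O_P(k).$$
Since $L\to\infty$, the right side of (25) again tends to zero.

**Case 3: $n>(1-\epsilon)(k+n_1)$.** Comparison with $n\le(1-2\epsilon)n^{\rm G}$ gives $n_2>n_1$ and $n_2>\epsilon k$. In particular, $n_2\to\infty$. Increase $n$ to $k+\lfloor(1-2\epsilon)n_2\rfloor$. Then $n=\Theta(n_2)$, and $k/n$ is bounded away from one. By (4), w.h.p. all singular values of $B$ lie in $[c_0\sqrt n,C\sqrt n]$.

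Let $B_j$ be $B$ without column $j$, and set
$$\mathbf b_j=P^\perp_{\mathcal S\setminus\{S_j\}}A_{S_j},\qquad(\Delta_{ij})_{i\ne j}=(B_j^\top B_j)^{-1}B_j^\top A_{S_j}.$$
We verify the three properties in Lemma 4, with $\ell$ as in that lemma.

1. Each $\|\mathbf b_j\|^2$ has law $\chi^2_{n-k+1}$, so it is at most $(1-\epsilon)n_2$ with probability $1-o(1)$. Let $\mathcal J$ consist of the indices $j\le\ell$ that meet this bound. By Markov's inequality, $|\mathcal J|\ge\ell/2$ w.h.p.

2. We have $\mathbf b_j=\|\mathbf b_j\|^2B(B^\top B)^{-1}\mathbf e_j$. Thus $[\mathbf b_j]_{j\in\mathcal J}$ has operator norm at most $n_2/\sigma_{\min}(B)=O(\sqrt{n_2})$.

3. Since $\sigma_{\min}(B_j)\ge\sigma_{\min}(B)$, we have $\sum_i\Delta_{ij}^2=O(1)$. Given $B_j$, each $\Delta_{ij}$ is centered Gaussian with variance at most $\sigma_{\min}(B_j)^{-2}$. Hence
$$\mathsf P\{|\Delta_{ij}|>n^{-1/4},\ \sigma_{\min}(B_j)\ge c_0\sqrt n\}\le2e^{-c_0^2\sqrt n/2}.$$
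A union bound over at most $n^2$ pairs gives $\max_{i,j}|\Delta_{ij}|\le n^{-1/4}$ w.h.p.

Lemma 4 applies with $\mathsf P(\mathcal G)\to1$, so $\overline P_e\to1$. ∎

## References

[1] Y. Jin, Y.-H. Kim, and B. D. Rao, "Support recovery of sparse signals," arXiv:1003.0888, Mar. 2010.

[2] M. J. Wainwright, "Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[3] A. K. Fletcher, S. Rangan, and V. K. Goyal, "Necessary and sufficient conditions for sparsity pattern recovery," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[4] W. Wang, M. J. Wainwright, and K. Ramchandran, "Information-theoretic limits on sparse signal recovery: Dense versus sparse measurement matrices," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[5] K. Rahnama Rad, "Nearly sharp sufficient conditions on exact sparsity pattern recovery," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

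[6] M. Ndaoud and A. B. Tsybakov, "Optimal variable selection and adaptive noisy compressed sensing," arXiv:1809.03145.

[7] M. Gao and B. Aragam, "Optimality and computational barriers in variable selection under dependence," arXiv:2510.03990.

[8] J. Scarlett and V. Cevher, "Limits on support recovery with probabilistic models: An information-theoretic framework," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[9] D. Gamarnik and I. Zadik, "High dimensional regression with binary coefficients. Estimating squared error and a phase transition," *Proc. COLT*, 2017.

[10] G. Reeves, J. Xu, and I. Zadik, "The all-or-nothing phenomenon in sparse linear regression," *Math. Stat. Learn.*, vol. 3, 2020.

[11] K. Takeuchi, "Direct and converse theorems in estimating signals with sublinear sparsity," arXiv:2601.14621.

[12] C. R. Genovese, J. Jin, L. Wasserman, and Z. Yao, "A comparison of the lasso and marginal regression," *J. Mach. Learn. Res.*, vol. 13, 2012.

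[13] C. Butucea, M. Ndaoud, N. A. Stepanova, and A. B. Tsybakov, "Variable selection with Hamming loss," *Ann. Statist.*, vol. 46, 2018.

[14] S. Roy, A. Tewari, and Z. Zhu, "High-dimensional variable selection with heterogeneous signals: A precise asymptotic perspective," arXiv:2201.01508.

[15] S. Aeron, V. Saligrama, and M. Zhao, "Information theoretic bounds for compressed sensing," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[16] G. Reeves and M. Gastpar, "Approximate sparsity pattern recovery: Information-theoretic lower bounds," arXiv:1002.4458.

[17] A. K. Fletcher, S. Rangan, and V. K. Goyal, "Ranked sparse signal support detection," *IEEE Trans. Signal Process.*, vol. 60, 2012.

[18] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[19] S. A. Goreinov and E. E. Tyrtyshnikov, "The maximal-volume concept in approximation by low-rank matrices," *Contemp. Math.*, vol. 280, 2001.

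[20] S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[21] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[22] K. R. Davidson and S. J. Szarek, "Local operator theory, random matrices and Banach spaces," in *Handbook of the Geometry of Banach Spaces*, vol. I, 2001.

[23] W.-K. Chen, N. Dafnis, and G. Paouris, "Improved Hölder and reverse Hölder inequalities for Gaussian random vectors," *Adv. Math.*, vol. 280, 2015.
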